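# On the Approximability of Knapsack under Explorable Uncertainty: Tight Guarantees and Running Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** In knapsack under explorable uncertainty, every profit is hidden in a known interval until it is queried. The offline problem asks for a smallest query set $Q^*$ that certifies an optimal packing. Schlöter (ESA 2025) proved that this problem is $\Sigma_2^p$-complete, and gave a polynomial-time algorithm that certifies a $(4+\epsilon)$-approximate packing with $2|Q^*|$ queries.

We remove both constant factors. For every fixed $\epsilon>0$, we certify a $(1+\epsilon)$-approximate packing with at most $|Q^*|$ queries in polynomial time. This guarantee is best possible unless P = NP. The running time is $n^{\tilde O(1/\epsilon)}$, and it drops to $2^{\tilde O(1/\epsilon)}$ times a polynomial if $(1+\epsilon)|Q^*|$ queries are allowed. Under the Satisfiability Hypothesis, neither exponent can be reduced to $(1/\epsilon)^{1-\Omega(1)}$. We also show that the offline problem has no constant-factor approximation in pseudopolynomial time unless P = NP.

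## 1 Introduction

In *explorable uncertainty*, a model that goes back to Kahan [12], the numbers in the input are known only up to intervals. A query reveals one number, and the aim is to solve an optimization problem with few queries. The *offline* version asks for the smallest set of queries that proves a solution optimal when all query outcomes are known in advance. It provides the benchmark for online algorithms and has been studied, for example, for spanning trees [9] and set selection [15].

Schlöter [18] investigated this version for knapsack with uncertain profits (OfflineKnapExp). He proved that it is $\Sigma_2^p$-complete and has essentially no non-trivial approximation. He therefore proposed a form of resource augmentation: the algorithm has to certify only an approximate packing, but is compared with the smallest set $Q^*$ that certifies an optimal one. With $2|Q^*|$ queries, his algorithms certify a factor of $4+\epsilon$ in polynomial time and $2+\epsilon$ in pseudopolynomial time. He left the following question open.

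> What are the best guarantees that can be achieved with resource augmentation?

Our first main result answers this question. An arbitrarily small amount of augmentation suffices, and no additional query is needed. Since zero augmentation is intractable, a second question arises.

> How fast must the running time grow as the augmentation tends to zero?

Our second main result is a conditional lower bound that matches the exponent of our algorithm up to a factor of $(1/\epsilon)^{o(1)}$.

### 1.1 Problem Definition

We use the notation of [18]. An instance $\mathcal K$ has a set $\mathcal I$ of $n$ items and an integer capacity $B$. Item $i$ has an integer weight $1\le w_i\le B$, a profit $p_i\ge 0$ and an interval $I_i\ni p_i$. Either $I_i=(L_i,U_i)$, or the item is *trivial*, with $I_i=\{p_i\}$ and $U_i=p_i$. The trivial items form the set $\mathcal I_T$. All numbers are rational, and $|\mathcal K|$ is the length of the input.

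**Packings and feasible query sets.** A *packing* is a set $P\subseteq\mathcal I$ with $w(P)\le B$, and $p^*$ is the largest profit of a packing. For $Q\subseteq \mathcal I$, let $U_i(Q)=p_i$ if $i\in Q$ and $U_i(Q)=U_i$ otherwise. With both maxima ranging over packings, define
$$\operatorname{low}(Q)=\max_{P\subseteq Q\cup\mathcal I_T}p(P),\qquad \operatorname{up}(Q)=\max_P\sum_{i\in P}U_i(Q).$$

**Definition 1** ([18]). For $\alpha,\beta\ge1$, a set $Q$ is *$(\alpha,\beta)$-feasible* if $\operatorname{low}(Q)\ge p^*/\alpha$ and $\operatorname{up}(Q)\le\beta p^*$.

Such a set certifies that some packing is optimal within a factor of $\alpha\beta$. We write $Q^*_{\alpha,\beta}$ for a smallest one. OfflineKnapExp asks for $Q^*=Q^*_{1,1}$, and $|Q^*_{\alpha,\beta}|\le|Q^*|$ always holds. Throughout, $\epsilon,\delta\in(0,\frac12]$, and we abbreviate
$$\kappa=\epsilon^{-1}\log_2^2(1/\epsilon).$$

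### 1.2 Our Results and Outline

The table compares our algorithms with the earlier ones. Factors $|\mathcal K|^{O(1)}$ are omitted.

| | Feasibility | Queries | Running time |
|---|---|---|---|
| [18] | $(1+\epsilon,\,2+\epsilon)$ | $2\lvert Q^*\rvert$ | pseudopolynomial for fixed $\epsilon$ |
| [18] | $(1+\epsilon,\,4+\epsilon)$ | $2\lvert Q^*\rvert$ | polynomial for fixed $\epsilon$ |
| Corollary 1 | $(1+\epsilon,\,1+\epsilon)$ | $\lvert Q^*\rvert$ | $((\lvert Q^*\rvert+2)/\epsilon)^{O(\kappa)}$ |
| Theorem 3 | $(1+\epsilon,\,1+\epsilon)$ | $(1+\delta)\lvert Q^*\rvert$ | $(\epsilon\delta)^{-O(\kappa)}$ |

In Section 2, we prove the lower bounds. Neither feasibility parameter can be lowered to $1$ (Proposition 1). The two running times have essentially optimal exponents (Theorem 1). In time polynomial in $1/\epsilon$, no constant multiple of $|Q^*|$ can be achieved (Theorem 2). The last result also excludes the pseudopolynomial algorithms that [18, Remark 1] leaves possible.

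In Section 3, we give the algorithms. They cover the whole range of parameters: for all $\alpha,\beta\ge1$, we find a $((1+\epsilon)\alpha,(1+\epsilon)\beta)$-feasible set of size at most $|Q^*_{\alpha,\beta}|$. Without the factors $1+\epsilon$, it is NP-hard to approximate this benchmark at all [18]. The result extends to arbitrary query costs (Theorem 4).

### 1.3 Further Related Work

The closest problem is *knapsack interdiction*, in which items are deleted, subject to a budget, so as to minimize the knapsack optimum. It is $\Sigma_2^p$-complete and strongly NP-hard [5]. Chen, Wu and Zhang [7] gave a PTAS. Weninger [21] bounds its running time by $n^{\tilde O(\epsilon^{-4})}$ and gives a faster $(2+\epsilon)$-approximation. These algorithms do not solve our problem, because a queried item keeps its profit $p_i$ and because $\operatorname{low}(Q)$ has to be large. Conversely, our method gives a PTAS for knapsack interdiction with exponent $\tilde O(1/\epsilon)$ (Corollary 2).

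We borrow several ideas. As in [7], we separate large from small profits, keep only the lightest items of each rounded profit, and describe the small items by a few critical densities. Combining a Lagrangian bound with dynamic programming appears in [21]. Our exchange argument for large items is inspired by the additive-combinatorial proximity bounds for knapsack [3, 6], and in particular by Jin's use of ranks [11].

For the online problem, Meißner [16] proved an adversarial lower bound of $n$. Our algorithms concern only the offline problem.

## 2 Hardness of Approximation

We first show that both conditions of Definition 1 have to be relaxed. The case $(\alpha,1)$ is already contained in [18].

**Proposition 1.** *Fix $\alpha,\beta\ge1$ and any function $\rho$. Unless P = NP, no polynomial-time algorithm always finds a $(1,\beta)$-feasible set of size at most $\rho(n)|Q^*|$. The same holds for $(\alpha,1)$-feasible sets.*

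*Proof.* Take a subset sum instance with positive integers $a_i\le B$ and target $B$. Create trivial items with $w_i=p_i=a_i$. Add one item with weight $B$, profit $B-\frac12$ and interval $(B-1,B)$.

For a YES-instance, $Q^*=\emptyset$, so the algorithm returns $\emptyset$. For a NO-instance, $\operatorname{low}(\emptyset)<p^*<\operatorname{up}(\emptyset)$, so it cannot return $\emptyset$. ∎

A single non-trivial item of positive profit shows that fewer than $|Q^*|$ queries cannot be guaranteed either.

We turn to running times. A *scheme with ratio $\rho$* is an algorithm that, given $\mathcal K$ and $\epsilon$, returns a set $Q$ with $\operatorname{up}(Q)\le(1+\epsilon)p^*$ and $|Q|\le\rho|Q^*|$. We demand nothing of $\operatorname{low}(Q)$, which only strengthens the lower bounds.

The *Satisfiability Hypothesis* (SH) of Stearns and Hunt [19] states that, for every $\theta>0$, 3-SAT with $s$ clauses cannot be decided in time $2^{O(s^{1-\theta})}$. We avoid the stronger Exponential Time Hypothesis, since a refutation of it has been announced; see [4].

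**Theorem 1.** *Let $0<\theta<1$ and $c\ge1$ be constants.*

1. *Unless FPT = W[1], no scheme with ratio $1$ runs in time $f(\epsilon)|\mathcal K|^{O(1)}$ for a computable $f$.*
2. *Under SH, no scheme with ratio $1$ runs in time $2^{O(\epsilon^{-c})}|\mathcal K|^{O(\epsilon^{-1+\theta})}$.*
3. *Under SH, no scheme with ratio $1+\epsilon$ runs in time $2^{O(\epsilon^{-1+\theta})}|\mathcal K|^{O(1)}$.*

All three parts follow from one reduction. An instance of *2-CSP* has variables over $\{0,\dots,N-1\}$, with $N\ge2$, and $k$ constraints. Each constraint $e$ requires an ordered pair of variables to lie in a given non-empty relation $R_e$.

**Lemma 1.** *From a 2-CSP instance, one can compute in time $(kN)^{O(1)}$ an instance $\mathcal K$ with integer data, its optimal profit $p^*\le k^{1+o(1)}$, and an integer $q\le N^2k^{1+o(1)}$, such that:*

1. *if the 2-CSP instance is satisfiable, then $|Q^*|\le q$;*
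2. *if some $Q$ has $|Q|\le q$ and $\operatorname{up}(Q)<p^*+1$, then it is satisfiable.*

*Proof.* **Main reduction idea.** We rewrite the constraints as equations with three unknowns each. Every unknown becomes a class of items with a common upper limit, and its value is encoded by the lightest unqueried item of the class. Packings force the left-hand side of every equation to be non-negative, and the query budget forces equality. The difficulty is that the upper limits must identify the equations while being only $k^{1+o(1)}$ in size. We use two classical results for this.

- Behrend [1]: for some $d\ge2$ with $2^d=k^{1+o(1)}$, there is a set $E\subseteq\{0,\dots,2^d-1\}$ of size $k$ in which $e'+e''=2e$ implies $e'=e''=e$.
- Beneš [2], see also [20]: every permutation of $\{0,1\}^d$ is a composition of $2d-1$ permutations, each of which changes at most one fixed bit.

Both objects can be computed in time polynomial in $k$.

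**Definition of the equations.** We may assume that each variable occurs only as a first or only as a second argument. To achieve this, split every variable into two copies joined by an equality constraint, which at most triples $k$.

Name the constraints by the elements of $E$. For $j\in\{1,2\}$, let $\sigma_j$ be a permutation of $E$ whose cycles are the sets of constraints with the same $j$-th variable. Extend $\sigma_j$ by the identity, apply Beneš's theorem, and append one identity step. This gives numbers $z^j_{e,\ell}\in\{0,\dots,2^d-1\}$, for $e\in E$ and $0\le\ell\le2d$, with
$$z^j_{e,0}=e,\qquad z^j_{e,2d}=\sigma_j(e).$$
For fixed $j$ and $\ell$, the map $e\mapsto z^j_{e,\ell}$ is injective, and $\Delta^j_{e,\ell}=z^j_{e,\ell+1}-z^j_{e,\ell}$ takes at most three values.

For $0\le\ell<2d$, introduce an unknown $X^j_{e,\ell}$ with domain $(-1)^\ell N^{j-1}\cdot\{0,\dots,N-1\}$. We use $X^j_{e,2d}$ as another name for $X^j_{\sigma_j(e),0}$. There are two kinds of equations, and each equation has its own *closing* unknown $Y$.

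- *Wire equations* $X^j_{e,\ell}+X^j_{e,\ell+1}+Y=0$, where $Y$ has domain $\{0\}$.
- *Constraint equations* $X^1_{e,0}+X^2_{e,0}+Y=0$, where $Y$ has domain $\{-(a+Nb):(a,b)\in R_e\}$.

The wire equations force $X^j_{e,0}$ to be constant on each cycle of $\sigma_j$. Hence the system has a solution if and only if the 2-CSP instance is satisfiable. All values in the domains have absolute value below $N^2$.

**Definition of the labels.** Give $X^j_{e,\ell}$, for $\ell<2d$, the *colour* $(j,\ell,\Delta^j_{e,\ell})$ and the *address* $(-1)^\ell z^j_{e,\ell}$. The address formula is then also valid for $\ell=2d$.

Number the colours by elements of $\{0,\dots,\nu-1\}$, where $\nu=12d$, and put $g(i)=i+2\nu i^2$. The sum $g(i)+g(i')$ determines $i+i'$ and $i^2+i'^2$, and hence the unordered pair $\{i,i'\}$. With $G=2^{d+2}(3\nu^3+2)$, define
$$\operatorname{lab}(X)=2G+2^{d+2}\big(g(\operatorname{colour}(X))+1\big)+\operatorname{address}(X)\in[2G,3G].$$
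A closing unknown receives the label in $[-6G,-4G]$ that makes the labels of its equation sum to zero.

**Property 1.** *If the labels of three unknowns, not necessarily distinct, sum to zero, then so do their values in every solution of the system.*

By the ranges of the labels, the triple consists of two non-closing unknowns $X,X'$ and one closing unknown $Y$. The pair $X,X'$ has the same label sum as the pair in the equation of $Y$. Two address sums differ by less than $2^{d+2}$. So the two pairs have the same colours and the same address sum. We name $X$ and $X'$ so that the colours match in order.

Suppose that $Y$ closes the constraint equation of $e$. Then $X=X^1_{e',0}$ and $X'=X^2_{e'',0}$ with $e'+e''=2e$. Thus $e'=e''=e$, and the triple is that equation.

Suppose instead that $Y$ closes the wire equation of $(j,e,\ell)$. Then $X=X^j_{e',\ell}$ with $\Delta^j_{e',\ell}=\Delta^j_{e,\ell}$, and $X'=X^j_{e'',\ell+1}$. Comparing address sums gives
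$$z^j_{e'',\ell+1}=z^j_{e',\ell}+\Delta^j_{e,\ell}=z^j_{e',\ell+1}.$$
Thus $e''=e'$, so every solution has $X+X'=0$ and $Y=0$. This proves Property 1.

**Definition of the items.** Let $S_t$ be the domain of an unknown $t$, and let $\deg(t)$ be the number of equations containing $t$. Put
$$q=-\sum_t\deg(t)\min S_t.$$
Each equation is solvable on its own, so $q\ge0$. There are $k(4d+1)$ equations, so $q\le N^2k^{1+o(1)}$.

If $S_t=\{s_1<\dots<s_r\}$, create $\deg(t)(s_{j+1}-s_j)$ items of *offset* $s_j$ for each $j<r$, and $q+1$ items of offset $s_r$. An item $i$ of the unknown $t$ with offset $s$ has
$$U_i=100G+\operatorname{lab}(t),\qquad L_i=0,\qquad p_i=1,\qquad w_i=3N^2U_i+s.$$
The capacity is $B=900N^2G-1$. Finally, add a trivial item $i^*$ of weight $B$ and profit $300G-1$.

The non-trivial items have $94G\le U_i\le103G$, so at most three of them fit. Hence $p^*=300G-1\le k^{1+o(1)}$, and $i^*$ ensures $\operatorname{low}(Q)=p^*$ for every $Q$.

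**Property 2.** *If there are three unqueried non-trivial items with label sum zero and negative offset sum, then $\operatorname{up}(Q)\ge p^*+1$. Otherwise $\operatorname{up}(Q)=p^*$.*

Only a packing of three unqueried non-trivial items can have an upper limit above $p^*$. Let three such items have label sum $\lambda$ and offset sum $s$, so $|s|<3N^2$. Their upper limit is $p^*+1+\lambda$, which exceeds $p^*$ exactly if $\lambda\ge0$. They fit exactly if $3N^2\lambda+s<0$. Both hold exactly if $\lambda=0$ and $s<0$. This proves Property 2.

**Correctness.** For any values $x_t\in S_t$, the total number of items whose offset is below the value of their unknown is
$$\sum_t\deg(t)(x_t-\min S_t)=q+\sum_{\text{equations }\{t,t',t''\}}(x_t+x_{t'}+x_{t''}).\tag{1}$$

*First direction.* Given a solution $x$, query exactly these items. By (1), there are $q$ of them. By Property 1, any three unqueried items with label sum zero have a non-negative offset sum. By Property 2, the query set is $(1,1)$-feasible.

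*Second direction.* Let $|Q|\le q$ and $\operatorname{up}(Q)<p^*+1$. Every unknown $t$ has an unqueried item. Let $x_t$ be the smallest offset of such an item. By Property 2, every summand on the right of (1) is non-negative. The left side is at most $|Q|\le q$. So all these summands vanish, and $x$ is a solution. ∎

*Proof of Theorem 1.* Apply Lemma 1 and run a scheme with ratio $1$ for $\epsilon=1/(p^*+1)$. The 2-CSP instance is satisfiable if and only if the output has size at most $q$. Since $\epsilon$ depends only on $k$, and finding a clique of size $r$ is a 2-CSP with $\binom r2$ constraints, part 1 follows.

A 3-CNF formula with $s$ clauses is equivalent to a 2-CSP instance with at most $3s$ constraints and $N=7$. For part 3, apply Lemma 1 to it and take $\epsilon=1/(p^*+q+1)$, so $1/\epsilon\le s^{1+o(1)}$. As $\epsilon q<1$, the same test decides the formula. The time is $2^{s^{1-\theta+o(1)}}$, which contradicts SH.

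For part 2, we use the following unconditional form of Marx's embedding theorem [14], proved in [13, Sections 3 and 4]. Let a 2-CSP instance with $O(s)$ constraints over a constant alphabet be given, along with an even $k$, $6\le k\le s$. Then one can compute, in time $(sN)^{O(1)}$, an equivalent instance with $O(k)$ constraints and alphabet size $N=2^{O((s/k)\log k)}$.

Choose $k=\Theta(s^{1/(2c)})$, and proceed as in part 1. Then $1/\epsilon\le k^{1+o(1)}$ and $\log|\mathcal K|=O((s/k)\log k)$. The logarithm of the total running time is at most $s^{1/2+o(1)}+s^{1-\theta/(2c)+o(1)}$, which again contradicts SH. ∎

If the running time must be polynomial in $1/\epsilon$, even a large constant ratio is out of reach. The next reduction resembles the hitting set reduction in [7], but uses only polynomially bounded numbers.

**Theorem 2.** *Let $\rho\ge1$ be any constant. Unless P = NP, no scheme with ratio $\rho$ runs in time $(|\mathcal K|/\epsilon)^{O(1)}$, and OfflineKnapExp has no pseudopolynomial $\rho$-approximation.*

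*Proof.* For fixed $r\ge3$, vertex cover in $r$-uniform hypergraphs is NP-hard to approximate within any constant factor below $r-1$ [8]. Take $r>\rho+2$ and a hypergraph on $V=\{1,\dots,m\}$. Put
$$\Gamma=m^{r+1}+1,\qquad g(v)=\sum_{j=0}^r v^j\Gamma^j.$$
For $S\subseteq V$, the base-$\Gamma$ digits of $g(S)=\sum_{v\in S}g(v)$ are $|S|$ and the first $r$ power sums of $S$. By Newton's identities, $g(S)=g(e)$ for a hyperedge $e$ implies $S=e$.

Let $B=2g(V)+1$ and create the following items:

- for each vertex $v$, an item of weight $g(v)$, profit $g(v)-1$ and interval $(0,g(v))$;
- for each hyperedge $e$, a trivial item of weight and profit $B-g(e)>B/2$;
- a trivial item of weight $B$ and profit $B-1$.

The upper limit of a packing is an integer and is at most its weight. It equals $B$ exactly if the packing consists of one hyperedge item and the vertex items of that hyperedge, none of them queried. Hence $p^*=B-1$. A set $Q$ of vertex items has $\operatorname{up}(Q)<B$ if and only if it is a vertex cover, and then it is $(1,1)$-feasible. Since $B$ is polynomial in $m$, both claims follow, the first by taking $\epsilon=1/B$. ∎

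## 3 Algorithmic Results

In this section, we prove our main theorem.

**Theorem 3.** *Given $\mathcal K$, rationals $\alpha,\beta\ge1$ and $\epsilon,\delta\in(0,\frac12]$, one can compute a $((1+\epsilon)\alpha,(1+\epsilon)\beta)$-feasible set $Q$ with $|Q|\le(1+\delta)|Q^*_{\alpha,\beta}|$ in time $(\epsilon\delta)^{-O(\kappa)}|\mathcal K|^{O(1)}$.*

**Corollary 1.** *With $k=|Q^*_{\alpha,\beta}|$, such a set of size at most $k$ can be computed in time $((k+2)/\epsilon)^{O(\kappa)}|\mathcal K|^{O(1)}$.*

*Proof.* Apply Theorem 3 with $\delta=\frac12$ to obtain $Q'$. Apply it again with $\delta=1/(|Q'|+2)$, and return the smaller set. If $|Q'|>k$, then $\delta k<1$, so the second set has size at most $k$. ∎

The algorithms of [18] solve a separate subproblem for each condition of Definition 1, and lose a factor of two by taking the union. We treat both conditions in one dynamic program. The main task is to summarize the effect of a partial query set on $\operatorname{up}(Q)$ so that only few summaries occur.

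### 3.1 Rounding and Canonical Query Sets

Let $M$ be the smallest power of two with $M\ge8/\epsilon$, and let $\eta=1/M\le1/16$. If $p^*=0$, all non-trivial items must be queried, so assume $p^*>0$.

The knapsack FPTAS [10] gives a value $\hat p\in[p^*/(1+\eta),p^*]$. Scale all profits and limits so that $(1+\eta)\beta\hat p=1$, and put $T=\hat p/\alpha\le1$. Every $(\alpha,\beta)$-feasible set then has $\operatorname{low}\ge T$ and $\operatorname{up}\le1$. It suffices to find a set $Q$ with
$$\operatorname{low}(Q)\ge(1-3\eta)T,\qquad \operatorname{up}(Q)\le1+6\eta.\tag{2}$$
Indeed, $(1+\eta)/(1-3\eta)$ and $(1+\eta)(1+6\eta)$ are both at most $1+8\eta\le1+\epsilon$.

Let $\mathcal G$ consist of $0$ and all numbers $m2^a/M$, with integers $a$ and $M\le m<2M$, that lie in
$$\Big[\frac{\eta T}{2n},\,T\Big]\cup\Big[\frac{\eta}{2n},\,2\Big].$$
Then $|\mathcal G|=O(M\log(nM))$. For $x\ge0$, let $\tilde x$ be the largest element of $\mathcal G$ that is at most $x$. We have
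$$x\le(1+\eta)\tilde x+\frac\eta n\quad\text{for }x\le2,\qquad \min\{x,T\}\le(1+\eta)\tilde x+\frac{\eta T}n\quad\text{for all }x.$$

Define $\widetilde{\operatorname{low}}$ and $\widetilde{\operatorname{up}}$ using $\tilde p_i$ and $\tilde U_i$, with $\mathcal I_T$ unchanged. They are at most $\operatorname{low}$ and $\operatorname{up}$, respectively. Summing the two inequalities over a packing gives
$$\operatorname{low}(Q)\ge T\ \Rightarrow\ \widetilde{\operatorname{low}}(Q)\ge(1-2\eta)T,\qquad \widetilde{\operatorname{up}}(Q)\le1+3\eta\ \Rightarrow\ \operatorname{up}(Q)\le1+6\eta.\tag{3}$$
For the second implication, note that single items are packings and $2\in\mathcal G$, so its premise forces $U_i(Q)<2$ for all $i$.

Two items have the same *type* if they agree in $\tilde p_i$, in $\tilde U_i$, and in whether they are trivial. There are at most $2|\mathcal G|^2$ types. Sort each type by non-decreasing weight. Define
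$$\ell_0=0,\qquad\ell_{j+1}=\lfloor(1+\delta)(\ell_j+1)\rfloor.$$
Since $\ell_j+1\ge(1+\delta)^j$, only $O(\log(2n)/\delta)$ terms are below $n$. Every integer $\ell\ge0$ can be raised to a term of the sequence that is at most $(1+\delta)\ell$.

A query set is *canonical* if it contains no trivial item and, from each non-trivial type, either the first $\ell_j$ items for some $j$ or all items.

**Lemma 2.** *There is a canonical set $Q$ with $|Q|\le(1+\delta)|Q^*_{\alpha,\beta}|$, $\widetilde{\operatorname{low}}(Q)\ge(1-2\eta)T$ and $\widetilde{\operatorname{up}}(Q)\le1$.*

*Proof.* The set $Q=Q^*_{\alpha,\beta}$ contains no trivial item and satisfies the last two bounds. Suppose that $i\notin Q$ precedes $j\in Q$ in the same type, and let $Q'=Q-j+i$.

A packing inside $Q\cup\mathcal I_T$ that uses $j$ can use $i$ instead, so $\widetilde{\operatorname{low}}(Q')\ge\widetilde{\operatorname{low}}(Q)$. The rounded upper limit of a packing $P$ can increase only if $j\in P$ and $i\notin P$. In that case $P-j+i$ is a packing, and its rounded upper limit under $Q$ equals that of $P$ under $Q'$. Hence $\widetilde{\operatorname{up}}(Q')\le\widetilde{\operatorname{up}}(Q)$.

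Repeating this exchange makes $Q$ a prefix of every type. Finally, extend each prefix to the next admissible length. Additional queries preserve both bounds. ∎

### 3.2 Large Items: Few Items Suffice

We need a known consequence of Scherk's theorem [17]. That theorem concerns finite subsets $A,A'$ of an abelian group that both contain $0$. If $0+0$ is the only representation of $0$ in $A+A'$, then $|A+A'|\ge|A|+|A'|-1$.

**Lemma 3.** *A sequence of at least $m$ elements of $\mathbb Z_m$, in which no element occurs more than $h$ times, has a non-empty zero-sum subsequence of length at most $h$.*

*Proof.* Suppose not. Then no term is $0$. Distribute the terms among $h$ sets $A_1,\dots,A_h$ so that no set receives an element twice. In $(A_1\cup\{0\})+\dots+(A_h\cup\{0\})$, zero has only the trivial representation. Applying Scherk's theorem repeatedly shows that this subset of $\mathbb Z_m$ has at least $1+\sum_j|A_j|>m$ elements, a contradiction. ∎

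Let $X$ be a set of items, each with a weight $w_i$ and an integer $m_i\in[M,2M)$. The *profile* of $X$ is the function
$$\phi_X(z)=\min\{w(S):S\subseteq X,\ m(S)=z\},\qquad z\in\{0,\dots,3M^2\},$$
where $\min\emptyset=\infty$. Every set $S$ considered here has at most $3M$ items. Keeping the $3M$ lightest items for each value of $m_i$ therefore preserves the profile, but it may leave $3M^2$ items. The next lemma is the reason why our exponent is nearly linear in $1/\epsilon$.

**Lemma 4.** *There is a set $X'\subseteq X$ with $|X'|=O(M\log M)$ and $\phi_{X'}=\phi_X$.*

*Proof.* Order $X$ by non-decreasing $w_i/m_i$, and let $\operatorname{pos}(i)$ be the position of $i$. For each $z$ with $\phi_X(z)<\infty$, choose a set $S_z$ that attains the minimum and, subject to this, minimizes $\sum_{i\in S_z}m_i\operatorname{pos}(i)$. Then:

$(\ast)$ There are no non-empty sets $A\subseteq X\setminus S_z$ and $R\subseteq S_z$ with $m(A)=m(R)$ such that all of $A$ precedes all of $R$.

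Otherwise, replacing $R$ by $A$ would not increase the weight and would decrease the second objective.

Let $X'=\bigcup_zS_z$, which has the same profile as $X$. Call the items with $m_i=m$ *class $m$*. By $(\ast)$, each $S_z$ contains a prefix of each class. So $X'$ contains the first $r_m$ items of class $m$, where $r_m\le3M$ and some $S_z$ contains all of them.

We claim that, for every integer $h\ge1$, fewer than $5M/h$ classes have $r_m\ge3h$. Suppose not. Let $F$ consist of the first $h$ items of each such class, so $|F|\ge5M$. Let $m^*$ be the class of the last item of $F$, and choose $S_z$ containing the first $3h$ items of class $m^*$. Then
$$|F\setminus S_z|\ge2M>m^*.$$

Distinct integers in $[M,2M)$ are distinct modulo $m^*$. So each residue occurs at most $h$ times among the numbers $m_i$ with $i\in F\setminus S_z$. Lemma 3 gives a non-empty $A\subseteq F\setminus S_z$ with $|A|\le h$ and $m(A)=\ell m^*$ for an integer $\ell$. We have $1\le\ell\le2h$.

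Let $R$ consist of the items of class $m^*$ with ranks $h+1,\dots,h+\ell$. They belong to $S_z$ and come after all of $F$. This contradicts $(\ast)$ and proves the claim.

For $r\ge3$, the claim with $h=\lfloor r/3\rfloor\ge r/5$ shows that at most $25M/r$ classes have $r_m\ge r$. For $r\le2$, this bound is trivial. Thus $|X'|\le\sum_{r=1}^{3M}25M/r=O(M\log M)$. ∎

### 3.3 Summarizing Partial Query Sets

A *menu* consists of a partition of $\mathcal I$ into $\tau$ ordered *groups* and a list of *options* for each group. An option is a set of non-trivial items of its group. Under an option, an item $i$ of the group has the *value* $v_i=\tilde p_i$ if it belongs to the option, and $v_i=\tilde U_i$ otherwise. We require that each option produces at most two distinct values.

A *selection* chooses one option per group, and we identify it with the union $Q$ of these options. We delete all options that produce a value above $1$, since no selection with $\widetilde{\operatorname{up}}(Q)\le1$ uses them. Let $\Pi\ge\tau$ be the total number of options, and put $\gamma=\eta/\tau$.

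**Lemma 5.** *Given a menu, one can list $(M\Pi)^{O(M)}$ guesses. For each guess, every choice of options for the first $t$ groups has a summary, with the following properties.*

1. *Only $(M\Pi)^{O(M\log^2M)}$ summaries occur. The summary for $t+1$ groups can be computed from the summary for $t$ groups and the next option, in time polynomial in $|\mathcal K|$, $M$ and $\Pi$.*
2. *A test with $M^{O(\log M)}$ arithmetic operations accepts or rejects the summary of a selection $Q$. If it accepts, then $\widetilde{\operatorname{up}}(Q)\le1+3\eta$.*
3. *If $\widetilde{\operatorname{up}}(Q)\le1$, then the test accepts for at least one guess.*

*Proof.* An item is *small* if $v_i<\eta$, and *large* otherwise.

**Large items.** A large item lies in *octave* $a\in\{0,\dots,\log_2M\}$ if $2^{-a}\le v_i<2^{1-a}$. By the definition of $\mathcal G$, we then have $v_i=2^{-a}\eta m_i$ for an integer $m_i\in[M,2M)$. Let $\phi_a$ be the profile of the items of the first $t$ groups that lie in octave $a$.

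**Small items.** For an option $o$ and $\lambda\ge0$, let
$$h_o(\lambda)=\sum_{i\text{ small}}\max\{v_i-\lambda w_i,0\},$$
where the sum runs over the group of $o$. This function is continuous, piecewise linear, non-increasing and eventually zero. Let $\hat h_o(\lambda)$ be $h_o(\lambda)$ rounded up to a multiple of $\gamma$. Let $h$ and $\hat h$ be the sums of these functions over the chosen options. Then $h\le\hat h\le h+\eta$.

Let $\Lambda$ be the set of all numbers
$$\lambda_{o,b}=\min\{\lambda\ge0:h_o(\lambda)\le b\gamma\},$$
where $o$ is any option of the menu and $b\in\{0,\dots,2/\gamma\}$. These are rationals of polynomial size, and $|\Lambda|\le\Pi(2\tau M+1)$. A *guess* is a non-empty set $\Lambda_0\subseteq\Lambda$ with at most $2M$ elements.

The *summary* consists of all profiles $\phi_a$ and the numbers $\hat h(\lambda)$ for $\lambda\in\Lambda_0$. As soon as one of these numbers exceeds $2$, the summary becomes the symbol $\bot$, which is always rejected.

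**Number of summaries.** The numbers $\hat h(\lambda)$ are updated by addition, and there are at most $(2\tau M+1)^{2M}$ possibilities for them. A profile is updated item by item through $\phi(z)\leftarrow\min\{\phi(z),\phi(z-m_i)+w_i\}$.

To count profiles, keep for every option only the $3M$ lightest items of each of its at most two values. This changes no profile. It leaves a pool of at most $6M\Pi$ pairs $(w_i,m_i)$, and this pool does not depend on the selection. By Lemma 4, each $\phi_a$ is determined by a multiset of $O(M\log M)$ pairs from the pool. Multiplying over the octaves proves part 1.

**The test.** Consider all tuples $z=(z_a)_a$ with $z_a\in\{0,\dots,3M^2\}$ and $W(z):=\sum_a\phi_a(z_a)\le B$. We accept if all of them satisfy
$$\sum_a2^{-a}\eta z_a+\min_{\lambda\in\Lambda_0}\Big(\lambda\big(B-W(z)\big)+\hat h(\lambda)\Big)\le1+3\eta.\tag{4}$$

**Proof of part 2.** Suppose that $\widetilde{\operatorname{up}}(Q)>1+3\eta$, and take an inclusion-minimal packing $P$ with $v(P)>1+3\eta$. All values are at most $1$, so $v(P)<3$. Let $z_a$ be the sum of the $m_i$ over the items of $P$ in octave $a$. Then $z_a\le3M^2$, and $W(z)$ is at most the weight of the large items of $P$.

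For every $\lambda\ge0$, the set $S$ of small items of $P$ satisfies
$$v(S)\le\lambda w(S)+h(\lambda)\le\lambda\big(B-W(z)\big)+\hat h(\lambda).$$
So the left side of (4) is at least $v(P)$, and the test rejects.

**Proof of part 3.** Let $\widetilde{\operatorname{up}}(Q)\le1$. For $j=1,\dots,2M$, let $\lambda_j$ be the smallest element of $\Lambda$ with $\hat h(\lambda_j)\le j\eta$. It exists because $\hat h$ vanishes at $\max\Lambda$. We use the guess $\Lambda_0=\{\lambda_1,\dots,\lambda_{2M}\}$, for which the summary is not $\bot$.

For every real $\lambda\ge0$ and $1\le j\le2M$, we have
$$\hat h(\lambda)\le j\eta\ \Rightarrow\ \lambda_j\le\lambda.\tag{5}$$
To see this, put $b_o=\hat h_o(\lambda)/\gamma$ for each chosen option $o$. Then $\mu=\max_o\lambda_{o,b_o}$ lies in $\Lambda$ and satisfies $\mu\le\lambda$ and $\hat h(\mu)\le\hat h(\lambda)$.

Now fix a tuple $z$ with $W=W(z)\le B$. It is realized by a set $P$ of large items with weight $W$ and value $\sum_a2^{-a}\eta z_a$. Add small items to $P$ in order of non-increasing $v_i/w_i$, and stop at the first item that does not fit. Let $S$ be the set of added items. Let $\lambda^*$ be the ratio $v_i/w_i$ of the item that does not fit, or $0$ if all items fit. Then $h(\lambda^*)=v(S)-\lambda^*w(S)$, and so
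$$\lambda^*(B-W)+h(\lambda^*)=v(S)+\lambda^*\big(B-W-w(S)\big)\le v(S)+\eta.$$

Since $P\cup S$ is a packing, $h(\lambda^*)\le v(S)\le1$. Let $j$ be the smallest positive integer with $j\eta\ge\hat h(\lambda^*)$. Then $j\eta\le h(\lambda^*)+2\eta\le2$, and (5) gives $\lambda_j\le\lambda^*$. Therefore
$$\lambda_j(B-W)+\hat h(\lambda_j)\le\lambda^*(B-W)+h(\lambda^*)+2\eta\le v(S)+3\eta.$$
The left side of (4) is thus at most $v(P)+v(S)+3\eta\le1+3\eta$. ∎

### 3.4 Combining the Two Conditions

*Proof of Theorem 3.* The algorithm has three steps.

1. Round the instance. Form the menu whose groups are the types and whose options are the prefixes allowed in a canonical set. The only option of a trivial type is $\emptyset$.
2. For every guess of Lemma 5, process the types in order.
   - A *partial solution* for the first $t$ types consists of an option for each of them and a *witness*. The witness contains a prefix of each of these types, and all its items must be queried or trivial.
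   - A prefix of $r$ items with rounded profit $\tilde p$ earns the *credit* $\lfloor r\tilde p/(\gamma T)\rfloor$. The credit of the witness is the sum of these numbers, capped at $1/\gamma$.
   - The *signature* of a partial solution consists of its summary, its number of queries and its credit. For each signature that occurs, store one partial solution of minimum witness weight.
3. Consider the stored complete solutions with an accepted summary, witness weight at most $B$, and credit at least $(1-3\eta)/\gamma$. Return one with the fewest queries.

Partial solutions with the same signature have the same extensions, and equal extensions lead to equal signatures. So the table for $t+1$ types is obtained from the table for $t$ types by trying all options and witness prefixes of the next type.

**Feasibility of $Q$.** The returned witness is a packing inside $Q\cup\mathcal I_T$ of profit at least $(1-3\eta)T$. Lemma 5 and (3) give $\operatorname{up}(Q)\le1+6\eta$. Hence (2) holds.

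**Bound on $|Q|$.** Take the canonical set of Lemma 2. Its summary is accepted for some guess. It admits a witness of weight at most $B$ and rounded profit at least $(1-2\eta)T$. By passing to lighter items, we may assume that this witness is a prefix of every type.

Rounding loses at most one credit per type, so the credit is at least $(1-2\eta)/\gamma-\tau=(1-3\eta)/\gamma$. The solution stored for this signature is therefore considered in step 3, and $|Q|\le(1+\delta)|Q^*_{\alpha,\beta}|$.

**Running time.** We have $\tau\le2|\mathcal G|^2$ and $\Pi=O(\tau\log(2n)/\delta)$. By Lemma 5, the running time is
$$(M\Pi)^{O(M\log^2M)}|\mathcal K|^{O(1)}=\Big(\frac{\ln(2n)}{\epsilon\delta}\Big)^{O(\kappa)}|\mathcal K|^{O(1)}.$$
For every positive integer $j$, we have $(\ln 2n)^j\le j!\,e^{\ln2n}\le2n\,j^j$. For $j=O(\kappa)$, this is $n\,\epsilon^{-O(\kappa)}$, which gives the claimed bound. ∎

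### 3.5 Arbitrary Query Costs

Suppose that querying item $i$ costs $c_i\ge0$, with costs encoded in binary. The exchange in Lemma 2 is no longer available, but Lemma 5 still applies.

**Theorem 4.** *In time $(n/\epsilon)^{O(\kappa)}|\mathcal K|^{O(1)}$, one can compute a $((1+\epsilon)\alpha,(1+\epsilon)\beta)$-feasible set that costs at most as much as a cheapest $(\alpha,\beta)$-feasible set.*

*Proof.* Round as before, and let every item form its own group, so $\Pi\le2n$. Let $Q^\circ$ be a cheapest $(\alpha,\beta)$-feasible set, without trivial items. Let $P^\circ\subseteq Q^\circ\cup\mathcal I_T$ be an inclusion-minimal packing of profit at least $T$.

The set $P_0$ of items of $P^\circ$ with profit at least $\eta T$ has at most $M$ elements. We enumerate $P_0$ and the weight $\omega$ of the heaviest item of $P^\circ\setminus P_0$, with $\omega=0$ if there is none. Call an item *eligible* if its profit is below $\eta T$ and its weight is at most $\omega$. For the witness only, round the weights of eligible items up to multiples of $\omega/n$, and their profits down to multiples of $\eta T/n$. The two rounded totals of a set of eligible items take at most $n^2+1$ values each.

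Remove the heaviest item from $P^\circ\setminus P_0$, if there is one. This frees weight $\omega$, which pays for the rounding of the weights. The remaining set has rounded weight at most $B-w(P_0)$ and rounded profit at least $(1-2\eta)T-p(P_0)$.

For each guess of Lemma 5, run a dynamic program over the items. It must query the non-trivial items of $P_0$, and it may add queried or trivial eligible items to the witness. A signature consists of the summary and the two rounded totals, and we store a cheapest partial solution for each signature.

Over all enumerated choices with $w(P_0)\le B$, return a cheapest complete solution whose summary is accepted and whose totals obey the two bounds above. Every such solution satisfies (2). For the correct choices, $Q^\circ$ is such a solution. The running time follows from Lemma 5. ∎

**Corollary 2.** *Knapsack interdiction, with arbitrary costs and without violating the budget, has a $(1+\epsilon)$-approximation that runs in time $(n/\epsilon)^{O(\kappa)}$ times a polynomial in the input length.*

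*Proof.* The case $\mathrm{OPT}=0$ is easy to recognize. Otherwise, try all powers $D$ of $1+\eta$ between the smallest positive profit and $1+\eta$ times the total profit. Let $U_i$ be the profit of item $i$ divided by $D$, and put $p_i=0$ and $T=1$. Run the dynamic program of Theorem 4 without a witness.

Return the solution for the smallest $D$ at which the budget is met. By Lemma 5, the budget is met whenever $D\ge\mathrm{OPT}$. By (3), the returned solution has value at most $(1+6\eta)D\le(1+\epsilon)\mathrm{OPT}$. ∎

## 4 Conclusion

For OfflineKnapExp, any positive amount of resource augmentation allows the optimal number of queries in polynomial time, while zero augmentation in either condition allows no bounded ratio unless P = NP. Under SH, the exponent of the running time is $(1/\epsilon)^{1\pm o(1)}$. We do not determine its lower-order factors.

Theorem 2 leaves open whether a polylogarithmic ratio can be achieved in time polynomial in $n$ and $1/\epsilon$. It would also be interesting to know whether the summaries of Lemma 5 help in stochastic versions of the online problem.
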